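\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{color}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{open}{Open question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\ordset}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mul}{\mathsf{M}}
\newcommand{\softO}{\widetilde{O}}

\title{Subquadratic enumeration of permutations with fixed pinnacle set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Davis, Nelson, Petersen and Tenner (2018) asked how fast one can count the permutations of size $n$ with a prescribed set of $k$ pinnacles. The algorithms of Fang (2022) and Minnich (2023) take $O(k^4+k^2\log n)$ arithmetic operations. We bring this down to $O(k^2)$ when $n$ is polynomial in $k$, and we gain a power of $k$ for every $n$. We then show that quadratic cost is not the limit. If $\omega$ is the exponent of matrix multiplication, then $O(n^{(\omega+1)/2+\varepsilon})$ operations, and in particular $O(n^{1.686})$, suffice for every pinnacle set, and the cost is subquadratic in $k$ as soon as $n\leq k^{2-\varepsilon}$. The method is to express the count by a product of differential operators, which are applied in blocks by Chinese remaindering. We also obtain the bit complexity $\softO(nk^{(\omega+1)/2+\varepsilon})$, and we count the admissible orderings of a pinnacle set with a quasi-linear number of arithmetic operations instead of a quadratic one.
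\end{abstract}

\section{Introduction}

Let $\sym_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$, written as words $\pi=\pi_1\cdots\pi_n$. A letter $\pi_i$ with $1<i<n$ is a \tdef{pinnacle} of $\pi$ when it is larger than both of its neighbors, and these letters form the \tdef{pinnacle set} of $\pi$. The permutations in $\sym_n$ whose pinnacle set is $P$ form a set $\sym_n(P)$. Throughout, we write $P=\{p_1>\cdots>p_k\}\subseteq[n]$. We assume that $1\notin P$, since $1$ is never a pinnacle, and that $k\geq2$, since smaller sets are covered by closed formulas in \cite{davis}.

The problem of computing $|\sym_n(P)|$ quickly was raised in \cite{davis}. The formulas obtained in \cite{diaz} and \cite{domagalski} have at least exponentially many terms in $k$. A recurrence using $O(nk^2)$ arithmetic operations was found in \cite{falque}. Then \citet[Proposition~1.1 and Theorem~4.1]{fang} reached
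\begin{equation}\label{eq:old}
  O(k^4+k^2\log n)
\end{equation}
operations, which is polynomial in the length of the input (see also Remark~\ref{rmk:remainder}). A different recurrence with the same cost was given in \cite{minnich}, and we know of no later improvement. The bound $O(nk)$ should also be regarded as known, as it comes from summing the Motzkin paths of \citet[Corollary~2.4]{fang} step by step. All these bounds are at least quadratic in $k$.

Our main result improves on all of them. An \tdef{arithmetic operation} is an addition, subtraction, multiplication or division in $\QQ$. Bookkeeping on integers of $O(\log n)$ bits, such as reading the digits of an exponent, is also counted at unit cost, but larger numbers are never rounded. Let $\omega$ be the exponent of matrix multiplication over $\QQ$. We fix a real number $\tau$ with $\omega<\tau<3$, so that $\tau>2$. One may take $\tau=2.81$ by \cite{strassen} and $\tau=2.372$ by \cite{alman}. The recent preprint \cite{openai} allows any $\tau>9/4$; see \cite{amanov} for a version over every field.

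\begin{thm}\label{thm:main}
  The number $|\sym_n(P)|$ can be computed within each of the following numbers of arithmetic operations:
  \begin{enumerate}
  \item[(i)] $O\bigl(k^2+k^2\log n/\log^2k\bigr)$;
  \item[(ii)] $O\bigl(k^2(\log n)^{\tau-2}+k^{\tau-1}\log n\bigr)$;
  \item[(iii)] $O\bigl(k^{\tau-1}n^{(3-\tau)/2}+k\sqrt n\log^3n\bigr)$, and in particular $O\bigl(n^{(\tau+1)/2}\bigr)$.
  \end{enumerate}
\end{thm}

Bound (i) needs no fast multiplication, and it is $O(k^2)$ whenever $n\leq k^{O(\log k)}$. Bound (ii) is $O(k^\tau+k^{\tau-1}\log n)$, so it saves a factor of order at least $k^{3-\tau}$ over \eqref{eq:old}, however large $n$ is. Bound (iii) is $O(k^{2-\varepsilon(3-\tau)/2})$ when $n\leq k^{2-\varepsilon}$. The following table shows the exponent of $k$ in the cost for some typical regimes.
\begin{center}
  \begin{tabular}{l|cccc}
    & $n=3k$ & $n=k^{3/2}$ & $n=k^3$ & $n=2^k$\\ \hline
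    best of \eqref{eq:old} and $O(nk)$ & $2$ & $2.5$ & $4$ & $4$\\
    Theorem~\ref{thm:main}, $\tau=2.372$ & $1.686$ & $1.843$ & $2$ & $2.372$\\
    Theorem~\ref{thm:main}, limit as $\tau\to9/4$ & $1.625$ & $1.8125$ & $2$ & $2.25$
  \end{tabular}
\end{center}

The three algorithms evaluate the same expression. We set $p_{k+1}=1$, and we call $d_i=p_i-p_{i+1}$, for $1\leq i\leq k$, the \tdef{gaps} of $P$. They are positive, and their sum is less than $n$. For a polynomial $F$, let $\Delta F(x)=F(x+1)-2F(x)+F(x-1)$.

\begin{thm}\label{thm:formula}
  We have
  \[
    |\sym_n(P)|=2^{n-1-2k}\,\Delta\Bigl(x^{d_1}\Delta\bigl(x^{d_2}\cdots\Delta(x^{d_k})\cdots\bigr)\Bigr)\Big|_{x=1}.
  \]
\end{thm}

Theorem~\ref{thm:formula} is the inclusion-exclusion inverse of the formula for $\sum_{Q\subseteq P}2^{|Q|}|\sym_n(Q)|$ that was conjectured in \cite{falque}, proved in \citet[Theorem~1.2]{fang} and proved bijectively in \cite{minnich}. This route to $|\sym_n(P)|$ was set aside in \cite{fang} because it has exponentially many terms, but the alternating sum turns out to factor (Remark~\ref{rmk:q}).

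As $|\sym_n(P)|$ is a large number, it is also worth counting bit operations. Here the exponent of $k$ is below $2$ with no restriction on $n$. The notation $\softO$ hides powers of $\log n$.

\begin{prop}\label{prop:bit}
  The number $|\sym_n(P)|$ can be computed with $\softO\bigl(nk^{(\tau+1)/2}\bigr)$ bit operations.
\end{prop}

Finally, let $\ordset(P)$ be the set of orders in which the elements of $P$ appear, from left to right, in the permutations of $\sym_n(P)$. These \tdef{admissible orderings} were characterized in \cite{rusu-tenner}. They were counted with $O(k^2)$ operations in \citet[Proposition~1.3]{fang}, and another recurrence is in \cite{minnich}. Our bound is linear in $k$ up to logarithms.

\begin{prop}\label{prop:order}
  The number $|\ordset(P)|$ can be computed with $O(k\log^4k)$ arithmetic operations.
\end{prop}

In Section~\ref{sec:diff}, we prove Theorem~\ref{thm:formula} and turn it into a three-term recurrence (Corollary~\ref{coro:rec}). The coefficients of this recurrence are powers, which we compute in Section~\ref{sec:powers} to get bounds (i) and (ii). Section~\ref{sec:blocks} contains the main construction, which performs many steps of the recurrence at once (Proposition~\ref{prop:block}) and leads to a refinement of (iii) (Theorem~\ref{thm:refined}). Bit complexity is treated in Section~\ref{sec:bit}, and admissible orderings in Section~\ref{sec:order}.

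\section{From Motzkin paths to finite differences}\label{sec:diff}

We consider paths on the heights $0,1,2,\ldots$ with three kinds of steps. From height $h$, an \tdef{up step} goes to $h+1$ and has weight $1$, a \tdef{horizontal step} stays at $h$ and has weight $2(h+1)$, and a \tdef{down step} goes to $h-1$ and has weight $h(h+1)$. Weights are multiplied along a path. A \tdef{Motzkin path} is a path from height $0$ to height $0$. We start from the following variant of the bijection of \cite{francon}.

\begin{prop}[Corollary~2.4 in \cite{fang}]\label{prop:motzkin}
  Label the steps of Motzkin paths of length $n-1$ by $n,n-1,\ldots,2$, in this order. Then $|\sym_n(P)|$ is the total weight of the paths whose up steps are exactly the steps with a label in $P$.
\end{prop}

The weights simplify in a suitable basis of polynomials. We set $\phi_{-1}=0$ and
\[
  \phi_h(x)=\frac{2^h}{h!}\binom{x}{h+1}\qquad(h\geq0).
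\]

\begin{lem}\label{lem:basis}
  For $h\geq0$, we have
  \[
    2x\,\phi_h=2(h+1)\phi_h+(h+1)(h+2)\phi_{h+1},\qquad \frac x2\,\Delta\phi_h=\phi_{h-1}.
  \]
\end{lem}
\begin{proof}
  The first identity follows from $x\binom{x}{h+1}=(h+1)\binom{x}{h+1}+(h+2)\binom{x}{h+2}$. For $h=0$, the second one follows from $\Delta x=0$. For $h\geq1$, Pascal's rule gives $\Delta\binom{x}{h+1}=\binom{x-1}{h-1}$, and we use $x\binom{x-1}{h-1}=h\binom xh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
  For $1\leq m\leq n$, let $w_m(h)$ be the total weight of paths from height $h$ to height $0$, with $m-1$ steps labeled $m,\ldots,2$, whose up steps are exactly those with a label in $P$. Then $w_1(0)=1$, and $w_1(h)=0$ for $h>0$. For $m\geq2$, removing the first step gives
  \[
    w_m(h)=\begin{cases}
      w_{m-1}(h+1)&\text{if }m\in P,\\
      2(h+1)w_{m-1}(h)+h(h+1)w_{m-1}(h-1)&\text{if }m\notin P.
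    \end{cases}
  \]
  Consider the finite sum $F_m=\sum_{h\geq0}w_m(h)\phi_h$. By Lemma~\ref{lem:basis},
  \begin{equation}\label{eq:F}
    F_1=x,\qquad F_m=\begin{cases}\frac x2\,\Delta F_{m-1}&\text{if }m\in P,\\ 2x\,F_{m-1}&\text{if }m\notin P.\end{cases}
  \end{equation}
  The first case occurs $k$ times and the second $n-1-k$ times. Therefore,
  \[
    F_n=2^{n-1-2k}\,x^{n+1-p_1}\Delta\Bigl(x^{d_1}\Delta\bigl(x^{d_2}\cdots\Delta(x^{d_k})\cdots\bigr)\Bigr).
  \]
  Since $\phi_0(1)=1$ and $\phi_h(1)=0$ for $h>0$, we have $F_n(1)=w_n(0)$, which is $|\sym_n(P)|$ by Proposition~\ref{prop:motzkin}.
\end{proof}

The degree of $F_m$ grows with $m$, so we evaluate the formula from the outside instead. For $d\geq1$, we define a linear map $T_d$ on $\QQ[z]$ by
\begin{equation}\label{eq:T}
  T_d\,z^j=(j+2)^dz^{j+1}-2(j+1)^dz^j+j^dz^{j-1}\qquad(j\geq0).
\end{equation}
The last term is zero for $j=0$, so the result is indeed a polynomial.

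\begin{coro}\label{coro:rec}
  Let $f_0=1$ and $f_i=T_{d_i}f_{i-1}$ for $1\leq i\leq k$. Then $\deg f_i\leq i$, and
  \[
    |\sym_n(P)|=2^{n-1-2k}f_k(1).
  \]
\end{coro}
\begin{proof}
  The degree bound follows from \eqref{eq:T}. Define a bilinear pairing of $\QQ[z]$ with $\QQ[x]$ by $\langle z^j,F\rangle=F(j+1)$. Checking on $f=z^j$, we find $\langle f,\Delta(x^dF)\rangle=\langle T_df,F\rangle$. Evaluation at $x=1$ is the pairing with $f_0$. Applying the identity $k$ times thus turns the iterated difference in Theorem~\ref{thm:formula} into $\langle f_k,1\rangle=f_k(1)$.
\end{proof}

For instance, take $n=6$ and $P=\{6,4\}$, with gaps $2$ and $3$. We get $f_1=4z-2$ and $f_2=108z^2-80z+8$, so $|\sym_6(P)|=2\cdot36=72$. This agrees with the $9$ orbits of size $8$ listed in \cite{falque}.

\begin{rmk}\label{rmk:q}
  If we sum \eqref{eq:F} over all subsets $Q$ of $P$ with weight $2^{|Q|}$, then the operator attached to $m\in P$ becomes $x(\Delta+2)$. As $(\Delta+2)F=F(x+1)+F(x-1)$, expanding the product gives a sum over walks with steps $\pm1$, which is Theorem~1.2 in \cite{fang}. In the other direction, inclusion-exclusion over $Q$ amounts to subtracting $2$ in each factor separately.
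\end{rmk}

\section{Computation of the powers}\label{sec:powers}

The \tdef{power table} of $P$ consists of the numbers $j^{d_i}$ with $i\in[k]$ and $j\in[k+1]$. Once it is known, Corollary~\ref{coro:rec} gives $|\sym_n(P)|$ with $O(k^2+\log n)$ operations. For bounds (i) and (ii), it is therefore enough to compute this table within the stated cost. We first use a large radix, a classical device when one number is raised to many powers; see \cite{yao}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
  Every gap has at most $t=\lfloor\log_kn\rfloor+1=O(\log n/\log k)$ digits in base $k$. Let $q\leq k+1$ be a prime. We compute $q^{ak^s}$ for $0\leq a\leq k$ and $0\leq s<t$ with $O(kt)$ multiplications, the last value for $s$ being the base used for $s+1$. Each $q^{d_i}$ is a product of $t$ of these numbers. By Chebyshev's bound, there are $O(k/\log k)$ primes to treat, for a total cost $O(k^2\log n/\log^2k)$. A sieve provides these primes, and also a proper factorization $j=j'j''$ of each composite $j\leq k+1$. Taking the composite $j$ in increasing order, each remaining entry $j^{d_i}=(j')^{d_i}(j'')^{d_i}$ costs one multiplication.
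\end{proof}

For bound (ii), we view the power table as a matrix product taking place in the exponents. That a bilinear algorithm can be run in this way is folklore. We give the details because we cannot extract roots, so the denominators of the algorithm need care. Part (b) below will be used in Section~\ref{sec:bit}.

\begin{lem}\label{lem:bilinear}
  There are positive integers $c_m=m^{O(1)}$ such that the following holds for $m\times m$ matrices.
  \begin{enumerate}
  \item[(a)] Given $A$ with entries in $\{0,1\}$ and $Y$ with non-zero rational entries, the $m^2$ numbers $\prod_sY_{sj}^{\,c_mA_{is}}$ can be computed with $O(m^\tau)$ operations.
  \item[(b)] Two matrices with integer entries of $\lambda$ bits can be multiplied with $O(m^\tau)$ operations on integers of $O(\lambda+\log m)$ bits.
  \end{enumerate}
\end{lem}
\begin{proof}
  As $\tau>\omega$, for some $u\geq2$ the product of $u\times u$ matrices has a bilinear algorithm over $\QQ$ with $r<u^\tau$ multiplications \citep[Chapter~15]{bcs}. Clearing denominators, we get an identity
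  \begin{equation}\label{eq:bilinear}
    c\,AB=\sum_{\nu=1}^r\alpha_\nu(A)\,\beta_\nu(B)\,\Gamma_\nu,
  \end{equation}
  where $c$ is a positive integer, $\alpha_\nu$ and $\beta_\nu$ are linear forms with integer coefficients, and $\Gamma_\nu$ are integer matrices. Being a formal bilinear identity over $\mathbb Z$, it remains valid when $A$ has integer entries and $B$ has entries in any abelian group. It also remains valid for blocks of such entries.

  Let $t=\lceil\log_um\rceil$ and $c_m=c^t$. We pad the matrices to size $u^t$ and use \eqref{eq:bilinear} recursively, which gives $c_mAB$. At depth $i$, the linear combinations cost $O(r^iu^{2(t-i)})$ integer or group operations. At depth $t$, there are $r^t$ products of an integer and a group element.

  For (a), we take $B=Y$, in the multiplicative group of $\QQ$. The integers at depth $t$ have $O(t+1)$ bits, so each of the last products is a power that costs $O(t+1)$ multiplications and divisions. The total is $O((t+1)\max(r,u^2)^t)$, which is $O(m^\tau)$ because $\max(r,u^2)<u^\tau$. For (b), the group is $\mathbb Z$. The linear combinations add $O(1)$ bits per level, and we finish with an exact division by $c_m$.
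\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
  Let $L=\lceil\log_2n\rceil$ and $m=\min(k,L)$. We write $d_i=c_me_i+\rho_i$ with $0\leq\rho_i<c_m$, and we expand $e_i=\sum_{s=0}^{L-1}A_{is}2^s$ in binary. The numbers $Y_{sj}=j^{2^s}$, for $s<L$ and $j\in[k+1]$, are obtained by $O(kL)$ squarings, and we have
  \[
    j^{d_i}=j^{\rho_i}\prod_{s=0}^{L-1}Y_{sj}^{\,c_mA_{is}}.
  \]
  The factors $j^{\rho_i}$ cost $O(k^2\log m)$ operations in total by binary powering. For the products over $s$, we cut $A$ and $Y$ into $m\times m$ blocks, padding $A$ with zeros and $Y$ with ones. We then use Lemma~\ref{lem:bilinear}(a) on $O(k^2L/m^3)$ pairs of blocks and multiply the partial results. This costs $O(k^2Lm^{\tau-3})$, which absorbs the two previous costs since $m\leq k$, $m\leq L$ and $\tau>2$. The bound is $O(k^2L^{\tau-2})$ if $m=L$, and $O(k^{\tau-1}L)$ if $m=k$.
\end{proof}

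\begin{rmk}\label{rmk:remainder}
  The abstract of \cite{fang} has $k\log n$ in place of $k^2\log n$. The bound proved there, and quoted in \cite{minnich}, is \eqref{eq:old}. We do not reach the term $k\log n$ in our model either. It is easy to reach if the Euclidean division of large integers counts as one operation. Indeed, for $X=2(k+1)^n$, the entry $j^{d_i}$ is the remainder of $X^{d_i}$ modulo $X-j$, so $|\sym_n(P)|$ then costs $O(k^2+k\log n)$ operations.
\end{rmk}

\section{A subquadratic algorithm for $|\sym_n(P)|$}\label{sec:blocks}

The polynomials $f_0,\ldots,f_k$ have about $k^2/2$ coefficients in total, so a subquadratic algorithm has to skip most of them. We will multiply several consecutive operators $T_{d_i}$ together, but only on polynomials of small degree. This is enough because $T_d$ is a differential operator, so its action near a point only depends on a few derivatives at that point.

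\begin{lem}\label{lem:local}
  Let $U=T_{e_t}\cdots T_{e_1}$ with $e_1+\cdots+e_t\leq D$, and let $a\neq0$. For $f,g\in\QQ[z]$, if $f\equiv g$ modulo $(z-a)^{2D}$, then $Uf\equiv Ug$ modulo $(z-a)^D$.
\end{lem}
\begin{proof}
  For a Laurent polynomial $y$, let $\vartheta y=(zy)'$. Then $\vartheta z^j=(j+1)z^j$, and \eqref{eq:T} reads
  \[
    T_d\,y=\vartheta^d\bigl((z-2+z^{-1})\,y\bigr).
  \]
  As $a\neq0$, multiplying by $z-2+z^{-1}$ does not lower the order of vanishing at $a$, while $\vartheta$ lowers it by at most one. Hence $U(f-g)$ vanishes at $a$ to order at least $2D-D=D$.
\end{proof}

We use some standard polynomial arithmetic from \citet[Chapters~8--10]{gathen}. Polynomials of degree at most $m$ can be multiplied with $\mul(m)=O(m\log m\log\log m)$ operations, and divided with remainder with $O(\mul(m))$ operations. Given pairwise coprime monic moduli of total degree at most $m$, reducing a polynomial of degree at most $m$ by all of them costs $O(\mul(m)\log m)$ operations, and so does Chinese remaindering.

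A matrix has \tdef{bandwidth} $b$ if its entries in positions $(i,j)$ with $|i-j|>b$ are zero. Let $T_d^{[m]}$ be the submatrix of $T_d$ with rows and columns indexed by $1,z,\ldots,z^{m-1}$. It has bandwidth $1$.

\begin{lem}\label{lem:band}
  Let $1\leq b\leq m$. Each of the following products can be computed with $O(mb^{\tau-1})$ operations:
  \begin{enumerate}
  \item[(a)] the product of two $m\times m$ matrices of bandwidth $b$;
  \item[(b)] the product of an $m\times m$ matrix of bandwidth $b$ and an $m\times(b+1)$ matrix;
  \item[(c)] the product of at most $b$ matrices of size $m\times m$ and bandwidth $1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Cut into $b\times b$ submatrices, a matrix of bandwidth $b$ is block tridiagonal. Thus (a) and (b) reduce to $O(m/b)$ products and sums of $b\times b$ matrices. For (c), we multiply adjacent factors in pairs, and repeat. Round $i\geq0$ only takes place if $2^i<b$, and it has at most $b/2^i$ products of matrices of bandwidth $2^i$. By (a), it costs $O(mb\,2^{i(\tau-2)})$. Since $\tau>2$, these costs add up to $O(mb^{\tau-1})$.
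\end{proof}

A \tdef{$(b,D)$-block} is a non-empty sequence of at most $b$ positive integers with sum at most $D$. The next proposition is the heart of the algorithm.

\begin{prop}\label{prop:block}
  Let $D$ be an integer with $\sqrt k\leq D\leq k$, and let $b=\lceil k/D\rceil$. Given a $(b,D)$-block $(e_1,\ldots,e_t)$ and a polynomial $f$ of degree at most $k-t$, we can compute $T_{e_t}\cdots T_{e_1}f$ with $O(Db^{\tau-1}+\mul(k)\log k)$ operations.
\end{prop}
\begin{proof}
  The assumptions give $b\leq D$ and $k<(b+1)D\leq3k$. Let $U=T_{e_t}\cdots T_{e_1}$. There are four steps.
  \begin{enumerate}
  \item For each $a\in[b+1]$, compute the remainder $g_a$ of $f$ modulo $(z-a)^{2D}$. The moduli have total degree at most $6k$, so this costs $O(\mul(k)\log k)$.
  \item Compute the matrix $V=T_{e_t}^{[3D]}\cdots T_{e_1}^{[3D]}$, which has bandwidth $b$. The entries of the factors cost $O(bD\log D)=O(k\log k)$ by binary powering. The product costs $O(Db^{\tau-1})$ by Lemma~\ref{lem:band}(c).
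  \item Multiply $V$ by the $3D\times(b+1)$ matrix whose columns are the coefficient vectors of $g_1,\ldots,g_{b+1}$. This costs $O(Db^{\tau-1})$ by Lemma~\ref{lem:band}(b). For every $i\leq t$, the polynomial $T_{e_i}\cdots T_{e_1}g_a$ has degree less than $2D+b\leq3D$. Nothing is thus lost by truncation, and the columns of the result are $Ug_1,\ldots,Ug_{b+1}$.
  \item Reduce each $Ug_a$ modulo $(z-a)^D$. By Chinese remaindering, find the unique polynomial of degree less than $(b+1)D$ with these $b+1$ remainders. This costs $O(\mul(k)\log k)$.
  \end{enumerate}
  By Lemma~\ref{lem:local}, we have $Uf\equiv Ug_a$ modulo $(z-a)^D$ for all $a\in[b+1]$. As $\deg Uf\leq k<(b+1)D$, the polynomial found in the last step is $Uf$.
\end{proof}

It remains to cut the sequence of gaps into few blocks.

\begin{lem}\label{lem:cut}
  Let $b,D$ be positive integers, and let $S=\sum_{i=1}^k\min(d_i,D)$. With $O(k)$ operations, we can cut $(d_1,\ldots,d_k)$ into at most $1+k/b+3S/D$ consecutive pieces, each of which is either a $(b,D)$-block or a single gap larger than $D$.
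\end{lem}
\begin{proof}
  We scan from left to right. If the first remaining gap is larger than $D$, it forms a piece, and this happens at most $S/D$ times. Otherwise, we take the longest block that starts there. At most one block ends the sequence, and at most $k/b$ blocks have $b$ terms. For any other block, adding the next gap makes the sum exceed $D$, so the block and this gap together contribute at least $D$ to $S$. A gap is counted at most twice in this way, so there are at most $2S/D$ such blocks.
\end{proof}

We obtain a bound in which a large gap only counts for $k$.

\begin{thm}\label{thm:refined}
  Let $N=\sum_{i=1}^k\min(d_i,k)$. Then $|\sym_n(P)|$ can be computed with
  \[
    O\Bigl(k^{\tau-1}N^{(3-\tau)/2}+k\sqrt N\,(\log^3k+\log n)\Bigr)
  \]
  arithmetic operations.
\end{thm}
\begin{proof}
  Since $k\leq N\leq k^2$, the integer $D=\lceil\sqrt N\rceil$ satisfies $\sqrt k\leq D\leq k$. Let $b=\lceil k/D\rceil\leq2k/D$. In Lemma~\ref{lem:cut}, we have $k/b\leq D$ and $S\leq N\leq D^2$, so there are $O(D)$ pieces. We follow the recurrence of Corollary~\ref{coro:rec}, computing $f_i$ only when $d_i$ ends a piece. For a gap larger than $D$, we use \eqref{eq:T} directly, with $O(k\log n)$ operations. For a block $(d_{i+1},\ldots,d_{i+t})$, we use Proposition~\ref{prop:block}, which applies since $\deg f_i\leq i\leq k-t$. The total cost is
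  \[
    O\bigl(D^2b^{\tau-1}+D\,\mul(k)\log k+Dk\log n\bigr),
  \]
  where $D^2b^{\tau-1}=O(k^{\tau-1}D^{3-\tau})$. Computing $2^{n-1-2k}f_k(1)$ takes $O(k+\log n)$ more operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
  The first bound follows from Theorem~\ref{thm:refined}, as $N\leq n$ and $k\leq n$. It implies the second one because $k\leq n$ and $(\tau+1)/2>3/2$.
\end{proof}

\begin{rmk}
  Multiplying differential operators through their matrices on polynomials of low degree is an idea of \cite{hoeven}. It was combined with Hermite evaluation and interpolation in \cite{benoit}, and Proposition~\ref{prop:block} is inspired by that work. What we exploit is that the same small matrix $V$ serves at all the points $a$, so that $b+1$ matrix-vector products merge into one matrix product. The exponent $(\tau+1)/2$ is familiar from the baby steps and giant steps of \cite{brent}, which were adapted in \cite{bostan-schost} to apply a single operator given by its coefficients.
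\end{rmk}

When most gaps are at least $k$, the number $N$ has order $k^2$, and Theorem~\ref{thm:refined} is no longer subquadratic in $k$. We have no lower bound that would explain this.

\begin{open}
  Is there some $\varepsilon>0$ such that $|\sym_n(P)|$ can always be computed with $k^{2-\varepsilon}(\log n)^{O(1)}$ arithmetic operations?
\end{open}

\section{Bit complexity}\label{sec:bit}

The coefficients of the $f_i$ have $\softO(n)$ bits, so Corollary~\ref{coro:rec} directly gives $\softO(nk^2)$ bit operations. To do better, we again apply each block to many vectors at once. These vectors now come from the digits of the coefficients, instead of remainders of polynomials.

\begin{proof}[Proof of Proposition~\ref{prop:bit}]
  Let $b=\lceil\sqrt k\rceil$ and $D=\lceil n/b\rceil$. Lemma~\ref{lem:cut} cuts the gaps into $O(b)$ pieces. As all $f_i$ have degree at most $k$, we may replace $T_d$ by $T_d^{[k+1]}$ in the recurrence. Let $K=4(k+1)$. In each column of $T_d^{[k+1]}$, the absolute values of the entries add up to at most $4(k+1)^d\leq K^d$. The coefficients of every $f_i$ are thus at most $K^n$ in absolute value. Likewise, a product of consecutive matrices within a block has entries at most $K^D$ in absolute value. We set $\lambda=\lceil D\log_2K\rceil=\softO(n/b)$, so that $K^D\leq2^\lambda$ and $K^n\leq2^{\lambda b}$. We use quasi-linear integer multiplication and division \citep[Chapters~8--9]{gathen}.

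  A single gap larger than $D$ is treated by \eqref{eq:T}, with $\softO(kn)$ bit operations. Now consider a block, with product matrix $V$, to be applied to the current polynomial $f$. We expand the absolute value of each coefficient of $f$ in base $2^\lambda$, and we give the digits the sign of the coefficient. This yields
  \[
    f=\sum_{s=0}^b2^{\lambda s}g_s,
  \]
  where the $g_s$ have integer coefficients less than $2^\lambda$ in absolute value. We compute $V$ by Lemma~\ref{lem:band}(c), and then all the $Vg_s$ by Lemma~\ref{lem:band}(b), with Lemma~\ref{lem:bilinear}(b) for the square products. This takes $O(kb^{\tau-1})$ operations on integers of $O(\lambda)$ bits, hence $\softO(knb^{\tau-2})$ bit operations. Each coefficient of $Vf=\sum_s2^{\lambda s}Vg_s$ is then recovered with $\softO(b\lambda)=\softO(n)$ bit operations, by adding adjacent terms in pairs repeatedly.

  Every piece thus costs $\softO(knb^{\tau-2})$, for a total of $\softO(knb^{\tau-1})=\softO(nk^{(\tau+1)/2})$. The final evaluation costs $\softO(kn)$.
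\end{proof}

\section{Counting admissible orderings}\label{sec:order}

By \cite{davis}, the set $\sym_n(P)$ is non-empty exactly when $p_i\geq3+2(k-i)$ for all $i\in[k]$. We assume this condition, as $\ordset(P)$ is empty otherwise. Let $\ell_1=0$ and $\ell_i=\min(\ell_{i-1}+1,\,p_i-3-2(k-i))$ for $2\leq i\leq k$. These numbers are non-negative. Paths are weighted as in Section~\ref{sec:diff}.

\begin{prop}[Theorem~6.4 in \cite{fang}]\label{prop:ceiling}
  The number $|\ordset(P)|$ is the total weight of Motzkin paths of length $k-1$ in which, for every $i\in[k-1]$, the $i$-th step starts at height at most $\ell_i$.
\end{prop}

We define the \tdef{ceiling} of $P$ by $\gamma_{k-1}=0$ and $\gamma_t=\min(\ell_{t+1},\gamma_{t+1}+1)$ for $0\leq t\leq k-2$. A step goes down by at most one. By backward induction, the paths in Proposition~\ref{prop:ceiling} are thus the Motzkin paths whose height after $t$ steps is at most $\gamma_t$ for all $t$. We have $\gamma_0=0$ and
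\begin{equation}\label{eq:lipschitz}
  |\gamma_{t+1}-\gamma_t|\leq1.
\end{equation}
Indeed, $\gamma_t\leq\gamma_{t+1}+1$ by definition, and the other inequality follows from $\gamma_{t+1}\leq\ell_{t+2}\leq\ell_{t+1}+1$.

On the vector space with basis $\mathbf e_0,\mathbf e_1,\ldots$ indexed by heights, one step of a path is the linear map
\[
  J\mathbf e_h=\mathbf e_{h+1}+2(h+1)\mathbf e_h+h(h+1)\mathbf e_{h-1}.
\]
Let $\Pi_t$ be the projection that erases the heights above $\gamma_t$, and let $J_{s,t}=(\Pi_tJ)\cdots(\Pi_{s+1}J)$ for $s<t$. Then $|\ordset(P)|$ is the coefficient of $\mathbf e_0$ in $J_{0,k-1}\mathbf e_0$.

Away from the ceiling, we only need powers of $J$. For these, we use the following result of \cite{bss}. Suppose that $R_{-1}=0$, $R_0=1$ and $R_{j+1}=(z-\xi_j)R_j-\eta_jR_{j-1}$, for given rational numbers $\xi_j,\eta_j$ with $\eta_j\neq0$ when $j\geq1$. Then a polynomial of degree at most $m$ can be converted between the bases $(R_j)$ and $(z^j)$, in either direction, with $O(\mul(m)\log m)$ operations.

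\begin{lem}\label{lem:free}
  Let $m\geq2$. If $v$ is supported on an interval of $O(m)$ heights, then $J^mv$ can be computed with $O(\mul(m)\log m)$ operations.
\end{lem}
\begin{proof}
  Let $h_1$ be the lowest height of the interval, and let $h_0=\max(0,h_1-m)$. We define the $R_j$ with $\xi_j=2(h_0+j+1)$ and $\eta_j=(h_0+j)(h_0+j+1)$. Let $\Phi$ be the linear map sending $\mathbf e_{h_0+j}$ to $R_j$ for $j\geq0$. The relation $\Phi(J\mathbf e_h)=z\,\Phi(\mathbf e_h)$ holds for all $h>h_0$, and also for $h=h_0$ if $h_0=0$. The vectors $J^iv$ with $i<m$ are supported on such heights, so $\Phi(J^mv)=z^m\Phi(v)$. It is thus enough to convert $\Phi(v)$ to the monomial basis, to multiply it by $z^m$, and to convert back. All degrees are $O(m)$.
\end{proof}

We treat the heights near the ceiling recursively. This way of handling a boundary is folklore for unweighted lattice paths, and it appears for stencil computations in \cite{ahmad}. In those settings the part away from the boundary is a convolution. Our weights depend on the height, and Lemma~\ref{lem:free} takes its place.

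\begin{proof}[Proof of Proposition~\ref{prop:order}]
  We describe a procedure that computes $J_{s,s+m}v$ for any $v$ supported on the heights in $[\gamma_s-6m,\gamma_s]$. For $m=1$, this takes $O(1)$ operations. For $m\geq2$, we write $v=v'+v''$, where $v'$ is the part of $v$ on the heights at most $\gamma_s-2m$.

  After $i\leq m$ steps, a path starting in the support of $v'$ has height at most $\gamma_s-2m+i\leq\gamma_s-i\leq\gamma_{s+i}$, by \eqref{eq:lipschitz}. Hence $J_{s,s+m}v'=J^mv'$, which we compute by Lemma~\ref{lem:free}.

  For $v''$, let $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$. Since $2m\leq6m_1$, a recursive call gives $J_{s,s+m_1}v''$. The heights in the support of this vector are at most $\gamma_{s+m_1}$, and by \eqref{eq:lipschitz} they are at least
  \[
    \gamma_s-2m-m_1\geq\gamma_{s+m_1}-2m-2m_1\geq\gamma_{s+m_1}-6m_2.
  \]
  A second recursive call therefore gives $J_{s,s+m}v''$, which we add to $J^mv'$ with $O(m)$ operations.

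  The cost $C(m)$ of the procedure satisfies $C(m)\leq C(m_1)+C(m_2)+O(\mul(m)\log m)$, so $C(m)=O(\mul(m)\log^2m)$. We compute the ceiling with $O(k)$ operations, and we call the procedure with $s=0$, $m=k-1$ and $v=\mathbf e_0$. The total is $O(\mul(k)\log^2k)$, which is $O(k\log^4k)$.
\end{proof}

This proof relies on all steps being given by the same operator $J$, whereas \eqref{eq:F} alternates between two operators in a pattern prescribed by $P$. Even if $\omega=2$, Theorem~\ref{thm:main} only gives $O(n^{3/2+\varepsilon})$ operations when $k$ is proportional to $n$.

\begin{open}
  Can $|\sym_n(P)|$ be computed with $n^{1+o(1)}$ arithmetic operations for every $P$?
\end{open}

\end{document}
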